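\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\proof}{\par\medskip\noindent{\sc Proof.\ }}
\newcommand{\proofof}[1]{\par\medskip\noindent{\sc Proof of #1.\ }}
\newcommand{\qed}{\quad$\Box$\par\medskip}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{A Zero-Free Region for the Multivariate Reliability\\
Polynomial in Three or More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The all-ter\-mi\-nal reliability polynomial of a graph gives the probability
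that the graph stays connected when each edge $e$ fails independently with
probability $q_e$. Over all graphs, its roots are dense in the unit disc.
We prove that for cubic lattices of dimension $d\ge3$ they avoid the
physical values: for every $q_0<1$ there is $\delta>0$ such that the
multivariate reliability polynomial of the grid $\{1,\dots,L\}^d$ is nonzero,
for every $L$, whenever all the $q_e$ lie within distance $\delta$ of
$[0,q_0]$. Consequently the random connected spanning subgraph of
$\mathbb Z^d$, which is the zero-state Potts ferromagnet, has no phase
transition: its free energy is analytic and its correlations decay
exponentially at every edge density. The proof carries an energy estimate
from spanning trees over to connected subgraphs, and combines it with
cluster popping and the two-constants theorem. We end with some open questions.
\end{abstract}

\noindent
{\bf 2020 MATHEMATICS SUBJECT CLASSIFICATION:}
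Primary 05C31; Secondary 30C15, 60K35, 82B20, 94C05.

\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a connected graph whose edges fail independently, the edge
$e$ with probability $q_e$. The probability that the surviving edges still
connect $V$ is the {\em multivariate reliability polynomial}
\begin{equation}\label{eq.rel}
 \Rel_G(q)\;=\;\sum_{\substack{A\subseteq E\\ (V,A)\ {\rm connected}}}\;
 \prod_{e\in A}(1-q_e)\prod_{e\notin A}q_e\;.
\end{equation}
Up to the factor $\prod_e q_e$, this is the generating polynomial of connected
spanning subgraphs in the variables $v_e=(1-q_e)/q_e$. Its terms of lowest
degree form the spanning-tree polynomial $T_G(v)$, which is a principal
minor of the Laplacian of the electrical network with conductances $v_e$.
Positivity of the energy then shows that $T_G(v)\ne0$ when ${\rm Re}\,v_e>0$ for
all $e$.

Choe, Oxley, Sokal and Wagner \cite{COSW} built the theory of the half-plane
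property on this fact. One of their aims was to pass from $T_G$ to a
zero-free region for $\Rel_G$ itself. The region they had in mind was
the one conjectured by Brown and Colbourn \cite{BC}, namely $|q_e|>1$.
That conjecture is false \cite{RS}; for later work outside the disc, see
\cite{BM,BPR}. Inside the unit disc the roots are dense \cite{BC}, even for
simple graphs \cite{Buys}.

In statistical mechanics, the zeros that matter are those that approach
the physical values $0\le q<1$ as a lattice grows, since they are the only
possible source of a singularity in the free energy. For strips of fixed
width the zeros have been computed by transfer matrices \cite{CS}.
This leads to:

\begin{question}\label{q.main}
Do the reliability roots of a $d$-dimensional lattice stay away from every
point of $[0,1)$ as the lattice grows in all directions?
\end{question}

Near $q=0$ the answer is yes, by the usual cluster expansion. The
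difficulty is at large $q$. The terms of \eqref{eq.rel} define the
random-cluster measure with cluster weight zero, for which the FKG inequality
fails. For cluster weights below $1$, the standard results come from
comparison with independent percolation \cite{Grimmett}, and \cite{BFO}
extends their range somewhat. Such comparisons say little about connected
subgraphs once $1-q$ is well below the percolation threshold. Moreover, as
$q\to1$ the measure tends to the uniform spanning tree, whose correlations
decay only like a power. Nor is the answer evident on general grounds. The
other classical deformation of $T_G$, the generating polynomial of spanning
forests, describes a model that does have a percolation transition when
$d\ge3$ \cite{BCH}.

We answer Question~\ref{q.main} for all $d\ge3$, in multivariate form. Let
$\Lambda_L$ be the nearest-neighbor graph on $\{1,\dots,L\}^d$.

\begin{theorem}\label{thm.main}
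Let $d\ge3$ and $0<q_0<1$. There exists $\delta>0$ such that, for every $L$,
$$
 \dist(q_e,[0,q_0])<\delta\ \hbox{ for all }e
 \qquad\Longrightarrow\qquad \Rel_{\Lambda_L}(q)\ne0\;.
$$
\end{theorem}

Setting $q_e=0$ contracts the edge $e$. So the theorem covers every
contraction of the grid, and in particular every finite region of
$\mathbb Z^d$ with wired boundary.

For real $q$, let $\mu_q$ be the law of the set $A$ of surviving edges,
conditioned on $(V,A)$ being connected. When all $q_e=1/2$, this is the uniform
connected spanning subgraph.

\begin{corollary}\label{cor.main}
Let $d\ge3$, and let all the edges fail with the same probability $q\in[0,1)$.
\begin{itemize}
\item[(a)] The limit $\lim_{L\to\infty}L^{-d}\log\Rel_{\Lambda_L}(q)$ exists
and is a real-analytic function of $q$ on $[0,1)$.
\item[(b)] There are $C,c>0$, depending only on $d$ and $q$, such that the events
$e\in A$ and $f\in A$ have covariance at most $Ce^{-c\,\dist(e,f)}$ in absolute
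value under $\mu_q$.
\item[(c)] On cubes centered at the origin, $\mu_q$ converges to a
translation-invariant measure on subgraphs of $\mathbb Z^d$. The limit is the
same for free and wired boundary conditions.
\end{itemize}
\end{corollary}

The proof of Theorem~\ref{thm.main} has three parts:
\begin{itemize}
\item[(a)] {\em Two large components rarely coexist}
(Proposition~\ref{prop.arms}). Given its cycles, a random connected subgraph
is a random spanning tree of a contracted graph. The weight gained by joining
two components is therefore an electrical conductance, and for components of
size $r$ it is at least of order $r/\log r$. The number of ways to undo the
operation is controlled by the number of components at a smaller scale.
This gives a recursion that wins at every $q<1$. It is the main new step.
The conditioning resembles the resampling property of forests used in
\cite{HH}, and the count of inverse operations follows Burton and Keane
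\cite{BK}.
\item[(b)] {\em Small obstructions can be removed locally}
(Proposition~\ref{prop.slack}). We use the directed form of the model and
the cluster-popping algorithm of Gorodezky and Pak \cite{GP}, which was analyzed
by Guo and Jerrum \cite{GJ}.
\item[(c)] {\em Large obstructions form a dilute polymer gas}
(Proposition~\ref{prop.real}). A large disconnected region has a cost that grows
only with its surface, while a complex perturbation can gain in proportion to its
volume. The same obstacle arises in percolation, where it was overcome in
\cite{GeP}. Here we avoid it by defining the polymers through contraction. We
estimate their weights by a coupling at real $q$, and then continue the estimate to
complex $q$. The use of an exact sampling procedure to prove analyticity goes
back at least to Ott \cite{Ott}.
\end{itemize}

Two limitations should be stated. The method gives no useful value of
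$\delta$. It also does not apply when $d=2$, where the conductance in (a) stays
bounded. By planar duality, that case concerns spanning forests, and it is
closely tied to the mass-gap conjecture of \cite{CJSSS,BCHS}.

Section~\ref{sec.prelim} fixes notation and proves the energy estimate.
Sections~\ref{sec.arms}, \ref{sec.sinks} and \ref{sec.polymer} carry out
parts (a), (b) and (c). Section~\ref{sec.cons} proves
Corollary~\ref{cor.main}, and Section~\ref{sec.open} lists some open questions.

\section{Preliminaries}\label{sec.prelim}

\subsection{Basic definitions}

Fix $d\ge3$ and $0<q_0<q_1<1$. We write $\Lambda=\Lambda_L$, with edge set $E$,
and $\Rel=\Rel_\Lambda$. A vector $q\in[0,q_1]^E$ is called {\em admissible}.
Since $\Rel(q)>0$ for admissible $q$, Theorem~\ref{thm.main} holds for each
fixed $L$ by compactness. So we may assume that $L$ is large.

The letters $C,c$ denote positive constants that depend only on $d$ and $q_1$.
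The letter $\varphi$ denotes a positive nonincreasing function on $[0,\infty)$
that depends only on $d$ and $q_1$ and satisfies $\varphi(r)=O(r^{-k})$ for
every $k$. All three may change from line to line.

Distances and diameters are measured in the supremum norm $|\cdot|$. For
$z\in\Lambda$ put
$$
 B(z,a)=\{x\in\Lambda:|x-z|\le a\}\;,\qquad
 \Sigma(z,a)=\{x\in\Lambda:|x-z|=a\}\;.
$$
Suppose that $1\le a\le L/4$. Then $B(z,a)$ is a box whose sides have between
$a+1$ and $2a+1$ vertices. The sphere $\Sigma(z,a)$ is a union of faces of this
box, with at least one face perpendicular to each axis, so it is connected.
Similarly, $\Lambda\sm B(z,a)$ is a connected union of slabs, and it has
diameter $L-1$.

\begin{lemma}\label{lem.sphere}
Let $2\le a\le L/4$. With unit conductances, the effective resistance in
$\Sigma(z,a)$ between any two vertices is at most $C\log a$.
\end{lemma}

\proof
In a two-dimensional square grid of side $a$, all effective resistances are
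$O(\log a)$ \cite{CRRST}. The faces of $\Sigma(z,a)$ have dimension $d-1\ge2$.
Hence any two vertices are joined by a chain of boundedly many such grids
inside $\Sigma(z,a)$, consecutive grids having a vertex in common. The claim
follows from Rayleigh monotonicity and the triangle inequality for resistance.
\qed

For $F\subseteq E$, let $q|_F$ agree with $q$ on $F$ and vanish elsewhere.

\begin{lemma}\label{lem.factor}
Suppose that no unit square of $\Lambda$ has an edge in $F_1$ and an edge in
$F_2$. Then $\Rel(q|_{F_1\cup F_2})=\Rel(q|_{F_1})\,\Rel(q|_{F_2})$.
\end{lemma}

\proof
Let $\Gamma\subseteq F_1\cup F_2$ be a minimal edge cut. Every unit square meets
$\Gamma$ in an even number of edges, so the same is true of $\Gamma\cap F_1$.
The unit squares generate the cycle space of $\Lambda$, so $\Gamma\cap F_1$ is
itself a cut or is empty. Thus $\Gamma$ lies in $F_1$ or in $F_2$. The graph
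stays connected if and only if no minimal cut fails entirely, and this event
is therefore the intersection of two independent events.
\qed

\subsection{An energy estimate for spanning trees}

Let $H$ be a finite connected graph with conductances $v_e>0$, and let $s\ne t$
be vertices. For $M\subseteq E(H)$ define
$$
 \mathcal C_M\;=\;\min\Bigl\{\sum_{e=xy\in M}v_e\,(u_x-u_y)^2\;:\;
 u_s=1,\ u_t=0\Bigr\}\;.
$$
We write $H/st$ for the graph in which $s$ and $t$ are identified. Kirchhoff's
formula reads $T_H(v)=\mathcal C_{E(H)}\,T_{H/st}(v)$. We need a localized
version.

\begin{lemma}\label{lem.energy}
The spanning trees of $H$ whose $s$--$t$ path uses an edge of $M$ have total
weight at least $\mathcal C_M\,T_{H/st}(v)$.
\end{lemma}

\proof
Let $I=V(H)\sm\{s,t\}$, and let $\Delta$ be the principal submatrix of the
Laplacian indexed by $I$. Then $\det\Delta=T_{H/st}(v)$. The trees containing a
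given $s$--$t$ path $P$ have total weight $v^P\det\Delta[I\sm P]$, where
$v^P=\prod_{e\in P}v_e$. By Jacobi's identity this equals $\pi(P)\det\Delta$, where
$$
 \pi(P)\;=\;v^P\det\bigl(\Delta^{-1}[I\cap P]\bigr)\;,
 \qquad \sum_P\pi(P)\;=\;\mathcal C_{E(H)}\;.
$$
Now multiply the conductances in $M$ by $\epsilon\in(0,1)$. This decreases
$\Delta$ as a quadratic form, so it does not decrease $\pi(P)$ for any $P$ that
avoids $M$. The new effective conductance is at most
$\mathcal C_{E(H)}-(1-\epsilon)\mathcal C_M$, as one sees by testing with the old
minimizer. Hence the paths that avoid $M$ contribute at most this amount to
the original sum $\sum_P\pi(P)$. Let $\epsilon\to0$.
\qed

\section{Uniqueness of crossing components}\label{sec.arms}

\subsection{The two-arm estimate}

The {\em shell} $H(z;a,b)$ is the subgraph of $\Lambda$ induced by
$\{x:a\le|x-z|\le b\}$. Given $A\subseteq E$, keep all the vertices of the shell
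and only those of its edges that lie in $A$. A component of the resulting graph is
{\em crossing} if it meets both $\Sigma(z,a)$ and $\Sigma(z,b)$. Let $n(z;a,b)$
be the number of crossing components. If $A$ connects $\Lambda$ and $b\le L/4$,
then $n(z;a,b)\ge1$.

\begin{proposition}\label{prop.arms}
For admissible $q$, all $z\in\Lambda$ and all integers $1\le r\le L/20$,
$$
 \EE_{\mu_q}\bigl[n(z;r,4r)-1\bigr]\;\le\;\varphi(r)\;.
$$
\end{proposition}

\proof
By continuity we may assume that all $q_e>0$. Then $\mu_q(A)$ is proportional to
$v^A$ on connected sets $A$, and $v_e\ge1-q_1$. Let $r\ge10$, and put
$$
 H=H(z;r,4r)\;,\qquad M=E\bigl(H(z;2r+1,3r-1)\bigr)\;,
$$
$$
 n=n(z;r,4r)\;,\qquad n_-=n(z;r,2r)\;,\qquad n_+=n(z;3r,4r)\;.
$$
The vertices of $\mathcal T=\Sigma(z,r)\cup\Sigma(z,4r)$ are called
{\em terminals}. They are the only vertices of $H$ with neighbors outside $H$.
In Steps 1--3 we fix the configuration outside $E(H)$, and we call
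$A\subseteq E(H)$ {\em feasible} if together with this configuration it connects
$\Lambda$.

\medskip
{\em Step 1: Cores.}
Let $H/\mathcal T$ be obtained by identifying all the terminals. The {\em core}
of $A\subseteq E(H)$ is the set $N$ of edges of $A$ that lie on a cycle of $A$ in
$H/\mathcal T$, loops included. Two terminals are joined in $A$ if and only if
they are joined in $N$.

If $A$ is feasible, then $A\sm N$ is a spanning tree of the graph
$H_N=(H/\mathcal T)/N$. Conversely, the union of $N$ with any spanning tree of
$H_N$ has core $N$. It joins every vertex to a terminal and induces the same
partition of the terminals as $A$, so it is feasible. The feasible sets with
core $N$ therefore have total weight
\begin{equation}\label{eq.core}
 v^N\,T_{H_N}(v)\;.
\end{equation}
Call a component of $(V(H),N)$ {\em anchored} if it contains a terminal. Then
$n$ is the number of anchored components that meet both $\Sigma(z,r)$ and
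$\Sigma(z,4r)$. In particular $n$ is a function of $N$.

\medskip
{\em Step 2: Joining two components.}
Let $N$ be the core of a feasible set with $n\ge2$, and let $Q$ be one of its
crossing components. Form $H_{N,Q}$ from $H$ by contracting $N$, calling the
image of $Q$ the vertex $s$, and identifying all the other anchored components
to a vertex $t$. Thus $H_{N,Q}/st=H_N$.

Each sphere $\Sigma(z,a)$ with $2r<a<3r$ meets both $Q$ and another crossing
component. These spheres have disjoint edge sets, all contained in $M$. So
Lemma~\ref{lem.sphere} gives $\mathcal C_M\ge cr/\log r$ in $H_{N,Q}$.

Call $(N,Q,T)$ a {\em triple} if, in addition, $T$ is a spanning tree of
$H_{N,Q}$ whose $s$--$t$ path uses an edge of $M$. Deleting such an edge from
$T$ leaves a spanning tree of $H_N$, so $N\cup T$ is feasible.
By Lemma~\ref{lem.energy} and \eqref{eq.core},
\begin{equation}\label{eq.forward}
 \sum_{(N,Q,T)}v^{N\cup T}\;\ge\;\frac{cr}{\log r}
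 \sum_{A\ {\rm feasible}}v^A\,\bigl(n(A)-1\bigr)\;.
\end{equation}

\medskip
{\em Step 3: Undoing the operation.}
We claim that a feasible set $A'$ equals $N\cup T$ for at most
\begin{equation}\label{eq.mult}
 12\,\bigl(n_-(A')+n_+(A')-2\bigr)
\end{equation}
triples. Call $e\in A'\cap M$ {\em separating} if it is a bridge of
$(V(H),A')$ and each of the two components that it joins contains a terminal.
If $A'=N\cup T$ and $e\in M$ lies on the $s$--$t$ path of $T$, then $e$ is
separating. Moreover, $N$ is the core of $A'\sm e$, and $Q$ is the anchored
component lying on one of the two sides of $e$. So each triple is determined by
a separating edge together with a choice of side.

Contract all the non-separating edges of $A'$ and discard the isolated nodes.
What remains is a forest whose edges are the separating edges. Mark the nodes
that contain a terminal, and let $k$ be their number. Every leaf is marked.
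Suppose that $e$ and $e'$ meet at an unmarked node of degree $2$. Then $A'\sm e$
and $A'\sm e'$ both have the same core as $A'\sm\{e,e'\}$, so $e$ and $e'$
determine the same triples. After suppressing all such nodes, the forest has at
most $2k$ edges. Hence there are at most $4k$ triples.

A marked node contains a path from a terminal to an endpoint of an edge of $M$.
It therefore contains a crossing component of $H(z;r,2r)$ or of $H(z;3r,4r)$.
No edge of $M$ belongs to either of these shells, so different nodes contain
different crossing components. Thus $k\le n_-+n_+$. Finally, suppose that there
is at least one triple, with separating edge $e$. The side of $e$ that contains
$Q$ crosses both shells, and the other side crosses at least one. So
$n_-+n_+\ge3$, and $4(n_-+n_+)\le12(n_-+n_+-2)$. This proves the claim.

Combining \eqref{eq.forward} with \eqref{eq.mult}, and summing over the
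configuration outside $E(H)$, we obtain
\begin{equation}\label{eq.step}
 \EE_{\mu_q}[n-1]\;\le\;\frac{C\log r}{r}\;\EE_{\mu_q}[n_-+n_+-2]\;.
\end{equation}

\medskip
{\em Step 4: Recursion.}
Let $r'=\lfloor r/10\rfloor$ and $\Sigma=\Sigma(z,\lfloor3r/2\rfloor)$. Choose
boundedly many points $z_j\in\Sigma$ such that each edge of $\Sigma$ lies in
some $B(z_j,r')$. The boxes $B(z_j,4r')$ are contained in $H(z;r,2r)$.

Let $A$ connect $\Lambda$, and consider its components in $H(z;r,2r)$. Let $m$ be the
number that meet $\Sigma$, and $m_j$ the number that meet $\Sigma\cap B(z_j,r')$.
Since $\Sigma$ is connected, $m-1\le\sum_j(m_j-1)$. Every vertex of $B(z_j,r')$
is joined by $A$ to $\Sigma(z_j,4r')$ inside $B(z_j,4r')$, so
$m_j\le n(z_j;r',4r')$. Also $n_-\le m$. Hence
$$
 n_--1\;\le\;\sum_j\bigl(n(z_j;r',4r')-1\bigr)\;,
$$
and the same argument applies to $n_+$. So the quantity
$f(r)=\max_z\EE_{\mu_q}[n(z;r,4r)-1]$ satisfies
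$$
 f(r)\;\le\;\frac{C\log r}{r}\;f(\lfloor r/10\rfloor)
 \qquad(10\le r\le L/20)\;,
$$
and $f(r)\le C$ for $r<10$. Iteration gives $f(r)\le C\exp(-c\log^2r)$.
\qed

\subsection{Detached components}

Let $W=B(z,R)$ with $1\le R\le L/10$, and let $\Omega=\Lambda\sm W$. Define
$q^W$ from $q$ by setting $q_e=0$ on the edges with both ends in $\Omega$. A
component of the surviving graph is {\em detached} if it is disjoint from
$\Omega$.

\begin{lemma}\label{lem.droplet}
Let $q$ be admissible, let $X\subseteq W$ with $|X|\le2$, and let $s\ge0$.
Let the edges fail independently according to $q^W$. The probability that every
component meets $X\cup\Omega$, and that some detached component has diameter at
least $s$, is at most $\varphi(s)\,\Rel(q^W)$.
\end{lemma}

\proof
There are at most two detached components. Let $D\ge s$ be the larger of their
diameters. Add one or two edges to make the configuration connected. Each added
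edge has an end within distance $D$ of $X$, so there are at most $C(D+1)^{2d}$
possibilities for the set of added edges. Each addition multiplies the probability of the
configuration by at least $1-q_1$.

In the new configuration, one of the added edges is a bridge that separates a
set of diameter $D$ from $\Omega$. Let $z'$ be an end of this bridge. If $D\ge10$
and $r=\lfloor D/10\rfloor$, then both sides of the bridge cross $H(z';r,4r)$, so
$n(z';r,4r)\ge2$. By Proposition~\ref{prop.arms} applied to $q^W$, the
probability in question is at most
$\Rel(q^W)\sum_{D\ge s}C(D+1)^{2d}\varphi(D)$.
\qed

\section{Sinks and heaps}\label{sec.sinks}

\subsection{The directed model}

Replace each edge $e$ by two opposite arcs, and delete each of them independently
with probability $q_e$. We say that $x$ {\em reaches} a set if some directed
path, possibly of length zero, leads from $x$ to that set. The following
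equivalence is classical \cite{Ball,McD}.

\begin{lemma}\label{lem.equiv}
Let $X_1\subseteq V_1\subseteq\Lambda$ and $X_1\subseteq X_2\subseteq\Lambda$.
Let $U_1$ be the set of vertices that reach $X_1$ inside $V_1$, and let $U_2$ be
the set of vertices that reach $X_2$. Then $(U_1,U_2)$ has the same law in the
directed and the undirected model.
\end{lemma}

\proof
Grow $U_1$ from $X_1$ by testing, one at a time, the arcs that enter the current
set from its complement in $V_1$. Then grow $U_2$ from $U_1\cup X_2$ in the same
way, using all the arcs not yet tested. At most one of the two arcs of an edge is
ever tested, so the process has the same law if we test edges instead.
\qed

A {\em sink} is the vertex set of a strongly connected component with no
outgoing arc. Let $w(S)$ be the probability that $S$ is a sink. This event
depends only on the arcs whose tail is in $S$, and it requires $S$ to be a
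connected subset of $\Lambda$. Distinct sinks are disjoint. So, by
inclusion--exclusion, the probability that $W$ contains no sink is
\begin{equation}\label{eq.Z}
 Z(W)\;=\;\sum_{\substack{\{S_1,\dots,S_k\}\\ S_i\subseteq W\ {\rm disjoint}}}
 (-1)^k\,w(S_1)\cdots w(S_k)\;.
\end{equation}
The set $W$ contains no sink if and only if every vertex reaches $\Lambda\sm W$.
Thus $Z(W)>0$ for admissible $q$ and $W\ne\Lambda$. By Lemma~\ref{lem.equiv},
$Z(\Lambda\sm\rho)=\Rel(q)$ for every vertex $\rho$, and $Z(W)=\Rel(q^W)$ for
$W$ as in Lemma~\ref{lem.droplet}.

Given an integer $K$, we call $S$ {\em small} if its diameter is at most $K$. A
superscript $K$ will mean that only small sets $S$ are allowed. For example, $Z^K(W)$
is the probability that $W$ contains no small sink. A subscript $\kappa$ will mean
that $w(S)$ is replaced by $w(S)e^{\kappa|S|}$.

\subsection{Heaps and cluster popping}

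A {\em heap} in $W$ is a finite word whose letters, called {\em pieces}, are
nonempty connected subsets of $W$. Two words are identified if they differ by
interchanges of adjacent disjoint pieces. The pieces of a heap are partially
ordered: a piece lies above each earlier piece that it intersects, and we take
the transitive closure. The {\em pyramid} of a piece consists of that piece
and all the pieces below it. The union of the pieces of a pyramid is connected.
For a heap $h$, let $w^h$ be the product of the weights of its pieces, and let
$|h|$ be the sum of their cardinalities.

Viennot's inversion formula \cite{Viennot} states that, as formal power series
in arbitrary weights $w(S)$,
\begin{equation}\label{eq.viennot}
 \frac{Z(W\sm U)}{Z(W)}\;=\;
 \sum_{\substack{h\ {\rm in}\ W\\ \text{every maximal piece meets }U}}w^h\;.
\end{equation}
In particular $1/Z(W)=\sum_hw^h$. We write $\Pi(x,W)=Z(W\sm x)/Z(W)$. This is $1$
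plus the total weight of the {\em $x$-pyramids} in $W$, that is, of the heaps
with a single maximal piece, which contains $x$. From \eqref{eq.Z} we have
\begin{equation}\label{eq.rec}
 \frac{Z(W)}{Z(W\sm x)}\;=\;1-\sum_{x\in S\subseteq W}w(S)
 \prod_{u\in S\sm x}\Pi(u,W_u)\;.
\end{equation}
Here each $S$ is ordered with $x$ first, and $W_u$ is $W$ with the vertices of $S$
that precede $u$ removed.

Suppose that the weights are nonnegative. Then the series \eqref{eq.viennot}
converge if and only if $Z(W')>0$ for all $W'\subseteq W$ (compare \cite{SS}).
Indeed, positivity implies convergence by induction on $|W|$, on expanding the
reciprocal of \eqref{eq.rec} as a geometric series. The converse follows from
$Z(W')\sum_hw^h=1$. When the series converge, $\Pi(x,W)$ is increasing in $W$
and in the weights.

Next we recall cluster popping \cite{GP,GJ,GJL}. Let $q$ be admissible. Give each
vertex an infinite column of independent samples of its outgoing arcs, and regard
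the top entries of the columns as a directed configuration. To {\em pop} a sink
is to discard the top entries at its vertices. We allow either all sinks or
only small sinks to be popped. A heap is {\em legal} if its pieces can be popped
in order.

\begin{lemma}\label{lem.pop}
Let $W\ne\Lambda$.
\begin{itemize}
\item[(a)] A given heap $h$ of allowed pieces is legal with probability $w^h$.
\item[(b)] Almost surely there is a legal heap $h_W$ in $W$ that contains every
legal heap in $W$ as an initial segment. The configuration left after popping
$h_W$ has the law of the directed model conditioned on having no allowed sink
in $W$.
\item[(c)] For $W'\subseteq W$, the heap $h_{W'}$ consists of those pieces of
$h_W$ whose pyramids lie in $W'$.
\end{itemize}
\end{lemma}

\proof
Different pieces of $h$ impose conditions on different entries of the columns,
which gives (a). Popping a sink does not affect any other sink. Hence a legal
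heap that cannot be extended in $W$ contains every legal heap in $W$ as an
initial segment. The entries left after popping $h$ are independent of the event
that $h$ is legal. So $h$ is such a terminal heap with probability $w^hZ(W)$, or
$w^hZ^K(W)$ for small sinks. These probabilities sum to $1$, and (b) follows.
Finally, the legal heaps in $W'$ are exactly the initial segments of $h_W$ that
lie in $W'$, which gives (c).
\qed

\subsection{Decay of pyramids}

\begin{proposition}\label{prop.pyr}
Let $q$ be admissible, let $W=B(z,R)$ with $1\le R\le L/10$, and let $x\in W$.
Then $\Pi(x,W)\le C$. Moreover, the $x$-pyramids in $W$ that contain a vertex at
distance at least $s$ from $x$ have total weight at most $\varphi(s)$.
\end{proposition}

\proof
Let $\Omega=\Lambda\sm W$. By Lemma~\ref{lem.equiv}, $Z(W\sm x)-Z(W)$ is the
probability that, in the undirected model, the component of $x$ is the only
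detached one. Lemma~\ref{lem.droplet} with $s=0$ now gives $\Pi(x,W)\le C$.

Let $y\in W\sm x$ and $W'=W\sm\{x,y\}$. Write $\PP_U$ for the directed model
conditioned on having no sink in $U$. Then
$$
 \frac1{\Pi(x,W)}=\PP_{W\sm x}(x\hbox{ reaches }\Omega)\;,\qquad
 \frac1{\Pi(x,W\sm y)}=\PP_{W'}(x\hbox{ reaches }\Omega\cup\{y\})\;.
$$
By Lemma~\ref{lem.pop}, a sample of $\PP_{W\sm x}$ can be obtained from a sample
of $\PP_{W'}$ by popping further sinks inside $W$. A vertex that reaches $\Omega$
belongs to no such sink, so a path to $\Omega$ is never destroyed. Hence
$1/\Pi(x,W)\ge\PP_{W'}(x\hbox{ reaches }\Omega)$, and
$$
 \frac1{\Pi(x,W\sm y)}-\frac1{\Pi(x,W)}\;\le\;
 \PP_{W'}(x\hbox{ reaches $y$ but not }\Omega)\;.
$$
On the last event, every vertex reaches $\Omega\cup\{x,y\}$, and the set of
vertices that do not reach $\Omega$ contains a lattice path from $x$ to $y$. Apply
Lemma~\ref{lem.equiv} with $V_1=\Lambda$, $X_1=\Omega$ and $X_2=\Omega\cup\{x,y\}$.
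In the undirected model there are then at most two detached components, and one of them has
diameter at least $(|x-y|-1)/2$. By Lemma~\ref{lem.droplet}, and since
$Z(W)\le Z(W')$, the right-hand side is at most $\varphi(|x-y|)$.

Multiplying by $\Pi(x,W)\,\Pi(x,W\sm y)\le C$, we find that
$\Pi(x,W)-\Pi(x,W\sm y)\le\varphi(|x-y|)$. The left-hand side is the weight of
the $x$-pyramids that contain $y$. Sum over $y$.
\qed

\subsection{Small sinks}

We now show that the gas of small sinks lies strictly inside its region of
convergence, by a margin that is polynomial in $K$.

\begin{proposition}\label{prop.slack}
There is $c>0$ with the following property. Let $K$ be sufficiently large, let
$\kappa=cK^{-d}$ and $L\ge20K$, and let $q$ be admissible. Then
$Z^K_\kappa(W)>0$ and $\Pi^K_\kappa(x,W)\le C$ for all $x\in W\subseteq\Lambda$.
\end{proposition}

\proof
We first work in a box $B_x=B(x,2K)$, allowing all sinks. Let $N_u(h)$ be the number of
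pieces of $h$ that contain $u$. Expanding the reciprocal of \eqref{eq.rec} at
the vertex $u$, and using $\Pi(u,B_x)\le C$, we obtain
$$
 Z(B_x)\sum_{h\ {\rm in}\ B_x}w^he^{\theta N_u(h)}
 \;=\;\frac{1/\Pi(u,B_x)}{1-e^\theta\,[1-1/\Pi(u,B_x)]}\;\le\;2
$$
for a suitable constant $\theta>0$. Put $\kappa=\theta/[4(5K)^d]$. Since
$|h|=\sum_uN_u(h)$ and $|B_x|\le(5K)^d$, convexity gives
$1/Z_{4\kappa}(B_x)\le2/Z(B_x)$, with convergent series. Also
$Z_{4\kappa}(B_x\sm x)\le Z(B_x\sm x)$. Therefore
\begin{equation}\label{eq.local}
 \Pi_{4\kappa}(x,B_x)\;\le\;2\,\Pi(x,B_x)\;\le\;C\;.
\end{equation}
Consider the $x$-pyramids in $B_x$ that leave $B(x,K)$. By \eqref{eq.local},
Proposition~\ref{prop.pyr} and the Cauchy--Schwarz inequality, they satisfy
\begin{equation}\label{eq.exit}
 \sum w^he^{2\kappa|h|}\;\le\;\sqrt{C\varphi(K)}\;\le\;\kappa
\end{equation}
when $K$ is large.

Now define $b(x,W)=\Pi^K_{2\kappa}(x,W\cap B_x)$. This lies in $[1,C]$. We prove by
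induction on $|W|$ that $Z^K_\kappa(W)>0$ and $\Pi^K_\kappa(x,W)\le b(x,W)$.
Let $S\ni x$ be small, and let $u\in S\sm x$. Then $B(u,K)\subseteq B_x$. So the
inductive hypothesis and \eqref{eq.exit}, applied at $u$, give
$$
 \Pi^K_\kappa(u,W_u)\;\le\;b(u,W_u)\;\le\;\Pi^K_{2\kappa}(u,W_u\cap B_x)+\kappa
 \;\le\;e^\kappa\,\Pi^K_{2\kappa}(u,W_u\cap B_x)\;.
$$
Every small set containing $x$ lies in $B_x$. Using \eqref{eq.rec} twice, we get
$$
 \frac{Z^K_\kappa(W)}{Z^K_\kappa(W\sm x)}\;\ge\;
 1-\sum_{\substack{x\in S\subseteq W\\ S\ {\rm small}}}w(S)\,e^{2\kappa|S|}
 \prod_{u\in S\sm x}\Pi^K_{2\kappa}(u,W_u\cap B_x)\;=\;\frac1{b(x,W)}\;>\;0\;.
$$
This completes the induction.
\qed

From now on we put $\ell=K^{d+1}$ and assume that $L\ge100\ell$. Call a directed
configuration {\em good at $z$} if the following holds for paths inside
$B(z,6\ell)$: whenever $y\in\Sigma(z,5\ell)$ is reached from some vertex of
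$\Sigma(z,4\ell)$, it is reached from every vertex of $B(z,3\ell)$.

\begin{lemma}\label{lem.good}
Let $q$ be admissible, and condition the directed model on having no small sink
in $W=B(z,7\ell)$. The configuration is then good at $z$ with probability at
least $1-\varphi(K)$.
\end{lemma}

\proof
Let $x\in W'\subseteq W$. An $x$-pyramid with a piece that is not small contains a
vertex at distance at least $K/2$ from $x$. So
$\Pi(x,W')\le\Pi^K(x,W')+\varphi(K)$ by Proposition~\ref{prop.pyr}. Removing the
vertices of $W$ one at a time gives
$$
 Z(W)/Z^K(W)\;\ge\;\bigl(1+\varphi(K)\bigr)^{-|W|}\;.
$$
Since $|W|$ is polynomial in $K$, it suffices to prove the lemma for the model
conditioned on having no sink at all in $W$.

Fix $y\in\Sigma(z,5\ell)$, and let $\Omega=\Lambda\sm W$. Apply
Lemma~\ref{lem.equiv} with $V_1=B(z,6\ell)$, $X_1=\{y\}$ and $X_2=\Omega\cup\{y\}$.
If $W$ contains no sink and goodness fails at $y$, then $U_2=\Lambda$, and $U_1$
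meets $\Sigma(z,4\ell)$ but does not contain $B(z,3\ell)$. We estimate the
probability of the latter event in the undirected model with parameters $q^W$.

If the component of $y$ is detached, it has diameter at least $\ell$, and
Lemma~\ref{lem.droplet} gives the bound $\varphi(\ell)Z(W)$. Otherwise the
configuration is connected. In that case some adjacent vertices
$x,x'\in B(z,5\ell)$ are not joined inside $B(z,6\ell)$, which forces
$n(x;r,4r)\ge2$ for $r=\lfloor\ell/4\rfloor$. By Proposition~\ref{prop.arms} this
has probability at most $\varphi(\ell)Z(W)$, even after summing over $x$.
Sum over $y$ and divide by $Z(W)$.
\qed

\section{The polymer expansion}\label{sec.polymer}

\subsection{Definition of the weights}

Partition $\{1,\dots,L\}$ into intervals with between $\ell$ and $2\ell$
elements. Products of $d$ such intervals are called {\em blocks}. Two blocks are
{\em adjacent} if they are at distance $1$. Choose a vertex $z_b$ in each block $b$,
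and fix a root vertex $\rho$. A block is {\em near} if $\rho\in B(z_b,7\ell)$, and
{\em far} otherwise. The set $\mathcal N$ of near blocks has at most $C$ elements.

For a set $Y$ of blocks, let $E_Y$ be the set of edges with both ends in
$\bigcup Y$. Let $W_Y$ be the set of vertices other than $\rho$ all of whose edges
lie in $E_Y$. Define
\begin{equation}\label{eq.F}
 F(Y)\;=\;\frac{\Rel(q|_{E_Y})}{Z^K(W_Y)}\;,\qquad
 \zeta(X)\;=\;\sum_{Y\subseteq X}(-1)^{|X\sm Y|}F(Y)\;.
\end{equation}
Then $F(\emptyset)=1$ and $F(Y)=\sum_{X\subseteq Y}\zeta(X)$. Suppose that $Y_1$ and $Y_2$
are disjoint and that no block of one is adjacent to a block of the other. Then
$F(Y_1\cup Y_2)=F(Y_1)F(Y_2)$, by Lemma~\ref{lem.factor} and \eqref{eq.Z}. It
follows that $\zeta(X)$ is the product of its values on the connected components
of $X$.

\subsection{Real parameters}

\begin{proposition}\label{prop.real}
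Let $0<\epsilon<1$. If $K$ is sufficiently large, then for all $L\ge100\ell$, all
admissible $q$ and all sets $X$ of blocks,
$$
 |\zeta(X)|\;\le\;(2/\epsilon)^{|X\cap\mathcal N|}\,\epsilon^{|X|}\;.
$$
\end{proposition}

\proof
We realize all the numbers $F(Y)$ on a single probability space. Take one family
of columns for the parameters $q$, and allow only small sinks to be popped. Let
$\omega_Y$ be obtained by popping $h_{W_Y}$ and then inserting both arcs of every
edge outside $E_Y$.

After this insertion, a sink that contains an end of an edge outside $E_Y$ contains a
whole block, so it is not small. Whether a subset of $W_Y$ is a sink is not affected by
the insertion. Therefore $\omega_Y$ has the law of the directed model with
parameters $q|_{E_Y}$, conditioned on having no small sink in $\Lambda\sm\rho$.
The conditioning event has probability $Z^K(W_Y)$, and it contains the event that
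every vertex reaches $\rho$. Hence
\begin{equation}\label{eq.Fprob}
 F(Y)\;=\;\PP(\hbox{every vertex reaches $\rho$ in }\omega_Y)\;.
\end{equation}

Let $b$ be a far block, and write $z=z_b$. Define $\omega_Y^b$ in the same way as
$\omega_Y$, but popping only in $W_Y\cap B(z,7\ell)$. We say that $b$ is
\begin{itemize}
\item {\em defective} if $\omega_Y^b$ is not good at $z$ for some $Y$;
\item {\em unstable} if some piece of $h_{\Lambda\sm\rho}$ meets $B(z,6\ell)$ and
has a pyramid of diameter greater than $\ell$.
\end{itemize}

{\em Step 1: A far block that is neither defective nor unstable has no effect.}
Let $b$ be such a block, and let $b\notin Y$. We claim that every vertex reaches
$\rho$ in $\omega_Y$ if and only if the same holds in $\omega_{Y\cup b}$.

By Lemma~\ref{lem.pop}(c) and stability, $\omega_Y$ and $\omega_Y^b$ have the same
arcs out of $B(z,6\ell)$. So $\omega_Y$ is good at $z$, and likewise
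$\omega_{Y\cup b}$.

Next, $W_Y$ and $W_{Y\cup b}$ differ only inside $B(z,2\ell)$. A piece that is
popped for one of them but not for the other therefore has a pyramid that meets
$B(z,2\ell)$. Such a piece must lie in $B(z,3\ell)$. Otherwise, take a descending chain
of intersecting pieces from it to a piece that meets $B(z,2\ell)$. The last piece of the
chain that is not contained in $B(z,3\ell)$ would make $b$ unstable. So
$\omega_Y$ and $\omega_{Y\cup b}$ have the same arcs out of every vertex not in
$B(z,3\ell)$.

Suppose now that every vertex reaches $\rho$ in one of the two configurations.
Take a path from $z$ to $\rho$. Its portion after the last visit to $B(z,3\ell)$ is
present in both configurations. This portion visits $\Sigma(z,4\ell)$ before its
first vertex $y\in\Sigma(z,5\ell)$. By goodness, in the other configuration every
vertex of $B(z,3\ell)$ reaches $y$, and hence reaches $\rho$. Every remaining vertex
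reaches $B(z,3\ell)$ or $\rho$ along arcs common to the two configurations. This
proves the claim.

If $X$ contains such a block, the terms of the alternating sum in \eqref{eq.F}
cancel in pairs under the coupling \eqref{eq.Fprob}. Consequently
\begin{equation}\label{eq.cancel}
 |\zeta(X)|\;\le\;2^{|X|}\;
 \PP(\hbox{every block of $X\sm\mathcal N$ is defective or unstable})\;.
\end{equation}

{\em Step 2: Defective and unstable blocks are rare.}
Let $b_1,\dots,b_m$ be far blocks whose vertices $z_{b_i}$ are at mutual distances
greater than $20\ell$.

Whether $b_i$ is defective depends only on the columns in $B(z_{b_i},7\ell)$. Only
boundedly many blocks affect the goodness of $\omega_Y^{b_i}$, so only boundedly many
sets $Y$ need be considered. By Lemma~\ref{lem.good} applied to $q|_{E_Y}$, the blocks $b_i$
are all defective with probability at most $\varphi(K)^m$.

Suppose instead that they are all unstable. For each $i$, choose a piece that witnesses this,
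and a vertex $u_i\in B(z_{b_i},6\ell)$ in that piece. The union of the $m$ pyramids is a
legal heap $h$, each of whose maximal pieces meets $U=\{u_1,\dots,u_m\}$. The
$i$th pyramid covers at least $\ell/2$ vertices of $B(u_i,\ell)$, and these boxes are
disjoint. So $|h|\ge m\ell/2$. For given $U$, Lemma~\ref{lem.pop}(a),
formula \eqref{eq.viennot} and Proposition~\ref{prop.slack} bound the probability
that such a legal heap exists by
$$
 e^{-\kappa m\ell/2}\,\frac{Z^K_\kappa(\Lambda\sm U)}{Z^K_\kappa(\Lambda)}
 \;\le\;\bigl(Ce^{-cK}\bigr)^m\;.
$$
There are at most $(C\ell^d)^m$ choices of $U$. So the blocks are all unstable with
probability at most $\varphi(K)^m$.

Finally, $X\sm\mathcal N$ contains $m\ge c|X\sm\mathcal N|$ blocks that are separated as
above. On the event in \eqref{eq.cancel}, at least half of them are defective or at least half
are unstable. If $m\ge1$ and $\varphi(K)\le1$, this has probability at most
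$2^{m+1}\varphi(K)^{m/2}$. For large $K$ this is at most
$(\epsilon/2)^{|X\sm\mathcal N|}$, and the proposition follows from \eqref{eq.cancel}.
\qed

\subsection{Complex parameters}

A given block lies in at most $(3^de)^k$ connected sets of $k$ blocks. So we can fix
$\epsilon>0$, depending only on $d$, such that for every block $b$
\begin{equation}\label{eq.eps}
 \sum_{\substack{X\ni b\\ X\ {\rm connected}}}
 \bigl(2\epsilon\cdot2^{3^d}\bigr)^{|X|}\;\le\;\frac12\;.
\end{equation}
We also fix $K$ so large that Propositions~\ref{prop.slack} and \ref{prop.real}
apply. The constants $M_1,M_2,\dots$ may depend on $K$, but not on $L$ or $q$.
For $\delta>0$ put
$$
 \mathcal D_\delta\;=\;\{q\in\mathbb C^E:\ \dist(q_e,[0,q_0])<\delta\hbox{ for all }e\}\;.
$$

\begin{lemma}\label{lem.complex}
There is $\delta_1>0$, independent of $L$, such that for $q\in\mathcal D_{\delta_1}$ we
have $Z^K(W)\ne0$ for all $W$, and
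$$
 |\zeta(X)|\;\le\;(2/\epsilon)^{|X\cap\mathcal N|}\,(2\epsilon)^{|X|}
 \qquad\hbox{for all }X\;.
$$
\end{lemma}

\proof
We begin with a crude bound. Suppose that
\begin{equation}\label{eq.crude}
 |q_e|\le q_1\quad\hbox{and}\quad|q_e|+|1-q_e|\le e^{\kappa/(2d)}
 \qquad\hbox{for all }e\;.
\end{equation}
Then the numbers $\tilde q_e=|q_e|/(|q_e|+|1-q_e|)$ form an admissible vector. Each term
of the polynomial $w(S)$ is a product of at most $2d|S|$ factors $q_e$ or $1-q_e$. Hence
$|w(S;q)|\le e^{\kappa|S|}w(S;\tilde q)$. By Proposition~\ref{prop.slack}, the series
for $1/Z^K(W)$ converges absolutely, and it is bounded by $C^{|W|}$. Similarly
$|\Rel(q|_{E_Y})|\le e^{\kappa|E_Y|}$. So on the set \eqref{eq.crude} we have
$Z^K(W)\ne0$ and $|\zeta(X)|\le M_1^{|X|}$, for some $M_1\ge1$.

Now let $\eta>0$ be small, and let $q\in\mathcal D_{\eta^4}$. Each $q_e$ has a square root
within distance $\eta^2$ of $[0,\sqrt{q_0}\,]$. Write this root as $\alpha_e+i\eta\beta_e$, with
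$\alpha_e,\beta_e$ real and $|\beta_e|\le\eta$, and put
$$
 q_e(t)\;=\;(\alpha_e+t\beta_e)^2\;.
$$
If $\eta$ is small enough, then $q(t)$ satisfies \eqref{eq.crude} for all complex $|t|\le1$, and
it is admissible for $t\in[-1,1]$. Moreover $q(i\eta)=q$.

Regard $\zeta(X)$ as an analytic function of $t$ on the upper half of the unit disc.
On the diameter it obeys the bound of Proposition~\ref{prop.real}, and on the
semicircle it obeys the crude bound. The semicircle has harmonic measure
$\vartheta=(4/\pi)\arctan\eta$ at the point $i\eta$. By the two-constants theorem
\cite[Theorem 4.3.7]{Ransford},
$$
 |\zeta(X)|\;\le\;(2/\epsilon)^{|X\cap\mathcal N|}
 \bigl(\epsilon^{1-\vartheta}M_1^\vartheta\bigr)^{|X|}
$$
at $q$. Choose $\eta$ so small that $(M_1/\epsilon)^\vartheta\le2$, and put
$\delta_1=\eta^4$.
\qed

\proofof{Theorem~\ref{thm.main}}
Let $L\ge100\ell$ and $q\in\mathcal D_{\delta_1}$. Let $Y_0$ be the set of far blocks, and
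let $Y_1$ be the set of all blocks. Write $X^+$ for $X$ together with all the blocks
adjacent to it, so that $|X^+|\le3^d|X|$.

We first show, by the usual induction for polymer gases, that
\begin{equation}\label{eq.half}
 |F(Y)|\;\ge\;\tfrac12\,|F(Y\sm b)|\;>\;0
 \qquad\hbox{for }b\in Y\subseteq Y_0\;.
\end{equation}
Splitting off the component that contains $b$ gives
$$
 F(Y)\;=\;F(Y\sm b)+\sum_{\substack{b\in X\subseteq Y\\ X\ {\rm connected}}}
 \zeta(X)\,F(Y\sm X^+)\;.
$$
By the inductive hypothesis, $|F(Y\sm X^+)|\le2^{3^d|X|}|F(Y\sm b)|$. So \eqref{eq.half}
follows from Lemma~\ref{lem.complex} and \eqref{eq.eps}.

It remains to restore the near blocks. We have
$F(Y_1)=\sum_X\zeta(X)F(Y_0\sm X^+)$, where $X$ runs over the sets, including the empty set,
all of whose components meet $\mathcal N$. By Lemma~\ref{lem.complex}, \eqref{eq.half} and
\eqref{eq.eps}, the function $g=F(Y_1)/F(Y_0)$ is analytic on $\mathcal D_{\delta_1}$
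and satisfies
$$
 |g|\;\le\;(2/\epsilon)^{|\mathcal N|}\,(3/2)^{|\mathcal N|}\;\le\;M_2\;.
$$
For real $q\in[0,q_0]^E$ we have $Z^K(W_{Y_1})\le Z^K(W_{Y_0})$ and
$\Rel(q)\ge(1-q_0)^{|E\sm E_{Y_0}|}\,\Rel(q|_{E_{Y_0}})$. The number of edges outside
$E_{Y_0}$ is bounded in terms of $K$. So $g\ge1/M_3$ at these real points.

Let $q\in\mathcal D_\delta$ with $\delta<\delta_1$, and choose $q^*\in[0,q_0]^E$ with
$|q_e-q^*_e|<\delta$ for all $e$. Apply the Schwarz lemma to
$t\mapsto g(q^*+t(q-q^*))-g(q^*)$ on the disc $|t|<\delta_1/\delta$. This gives
$|g(q)-g(q^*)|\le2M_2\delta/\delta_1$. If $\delta<\delta_1/(2M_2M_3)$, it follows that
$g(q)\ne0$. Therefore
$$
 \Rel(q)\;=\;g(q)\,F(Y_0)\,Z^K(\Lambda\sm\rho)\;\ne\;0\;.
$$
As noted in Section~\ref{sec.prelim}, the finitely many values $L<100\ell$ are covered by
decreasing $\delta$.
\qed

\section{Absence of a phase transition}\label{sec.cons}

We deduce Corollary~\ref{cor.main} by the standard route from the absence of zeros to
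the decay of correlations; compare \cite{Regts}. In this section, constants may depend
on $\delta$.

\proofof{Corollary~\ref{cor.main}}
Fix $q_0<1$. The domain $\mathcal D_\delta$ of Theorem~\ref{thm.main} is convex, so
$\Phi=\log\Rel$ is analytic there, with $\Phi(0)=0$. Write $\partial_e=\partial/\partial q_e$.
Since $\Rel$ is affine in $q_e$ and has no zero in $\mathcal D_\delta$, we have
$|\partial_e\Phi|\le2/\delta$ on $\mathcal D_{\delta/2}$. By Cauchy's estimate,
$|\partial_e\partial_f\Phi|\le C$ on $\mathcal D_{\delta/4}$.

Call two edges linked if they lie in a common unit square. Consider a monomial in the
Taylor series of $\Phi$ at $0$, and let $J$ be the set of edges that occur in it. Its
coefficient is determined by $\Rel(q|_J)$. By Lemma~\ref{lem.factor}, the coefficient vanishes
unless $J$ is connected under the linking relation. If $J$ is far from the boundary of $\Lambda$, the
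coefficient does not depend on $L$ and is invariant under translations.

(a) It follows that each Taylor coefficient of $L^{-d}\Phi(q,\dots,q)$ converges as
$L\to\infty$. These functions are uniformly bounded on a complex neighborhood of $[0,q_0]$.
By Vitali's theorem, they converge there to an analytic function.

(b) For $e\ne f$, the covariance equals $q^2(1-q)^2\,\partial_e\partial_f\Phi$. The function
$t\mapsto(\partial_e\partial_f\Phi)(t,\dots,t)$ is bounded by $C$ on the
$\delta/4$-neighborhood of $[0,q_0]$. It vanishes at $t=0$ to order at least $\dist(e,f)-1$.
Map this neighborhood conformally onto the unit disc, fixing $0$, and apply the Schwarz
lemma.

(c) For a finite set $J$ of edges,
$$
 \mu_q(J\subseteq A)\;=\;(1-q)^{|J|}\exp\bigl[\Phi(q|_{E\sm J})-\Phi(q)\bigr]\;.
$$
The exponent is bounded by $C|J|$ on a complex neighborhood of $[0,q_0]$. Each of its Taylor
coefficients involves only edges within a bounded distance of $J$. So each coefficient is
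eventually independent of $L$, of translations of $J$, and of whether the boundary edges have been
contracted. Vitali's theorem shows that these probabilities converge, and they determine the
limiting measure.
\qed

\section{Open questions}\label{sec.open}

\subsection{The spanning-tree limit}

As $q\to1$ we have $v\to0$, and in that limit the half-plane property of $T_G$ gives the
zero-free region ${\rm Re}\,v_e>0$. Theorem~\ref{thm.main} does not show that any fixed
part of this half-plane survives.

\begin{question}
For $d\ge3$, is there $\theta>0$ such that $\Rel_{\Lambda_L}\ne0$ for all $L$ whenever the
$v_e$ have a common value in the sector $|\arg v|<\theta$?
\end{question}

\subsection{Other graphs and matroids}

We used the geometry of the lattice in three ways: the growth of conductance with scale,
polynomial volume growth, and the fact that short cycles generate the cycle space.

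\begin{question}
Does Theorem~\ref{thm.main} hold for tori? Does it hold for random regular graphs of fixed
degree?
\end{question}

Lemma~\ref{lem.energy} is a statement about determinants, and conditioning on the core makes
sense in any matroid. So it is natural to ask:

\begin{question}
Which families of matroids with the half-plane property have reliability polynomials that are
uniformly free of zeros near $[0,q_0]$ for every $q_0<1$?
\end{question}

\end{document}
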